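\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Cantor}{\{0,1\}^{\N}}
\newcommand{\Baire}{\N^{\N}}
\newcommand{\mto}{\rightrightarrows}
\newcommand{\mlr}{\mathrm{MLR}}
\newcommand{\CN}{\mathrm{C}_{\N}}
\newcommand{\limN}{\mathrm{lim}_{\N}}
\newcommand{\Lim}[1]{\mathrm{Lim}_{\searrow #1}}
\newcommand{\Bound}{\mathrm{Bound}}
\newcommand{\Birk}{\mathrm{Birkhoff}}
\newcommand{\lay}{\mathrm{LAY}}
\newcommand{\rd}{\mathrm{RD}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cU}{\mathcal{U}}
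\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\leqW}{\leq_{\mathrm{W}}}
\newcommand{\leqsW}{\leq_{\mathrm{sW}}}
\newcommand{\leqc}{\leq_{\mathrm{W}}^{\mathrm{c}}}
\newcommand{\equivW}{\equiv_{\mathrm{W}}}
\newcommand{\equivsW}{\equiv_{\mathrm{sW}}}
\newcommand{\equivc}{\equiv_{\mathrm{W}}^{\mathrm{c}}}
\newcommand{\ck}{\omega_1^{\mathrm{CK}}}
\newcommand{\name}[1]{\textsc{#1}}

\begin{document}

\title[Layerwise computability over arbitrary computable measures]{Weihrauch-completeness for layerwise computability: strong reductions and arbitrary computable measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pauly, Fouch\'e and Davie showed that, for Lebesgue measure, bounding the randomness deficiency and finding it exactly are both Weihrauch equivalent to closed choice on $\N$ with an additional random input. For the exact deficiency we improve this to a strong equivalence, valid for every universal test on every atomless computable probability space. We also determine precisely the computable probability spaces on which their theorem holds. Up to an oracle, we classify the complete degree for layerwise computability on every computable probability space. Applications concern random Fourier series and their question about rates of convergence in Birkhoff's theorem.
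\end{abstract}

\maketitle

\section{Introduction}

A function on the Martin-L\"of random points of a computable probability space is \emph{layerwise computable} if it can be evaluated from a point together with a bound on the randomness deficiency of that point. The notion is due to \name{Hoyrup} and \name{Rojas} \cite{HRlayer}. Two problems are attached to a universal test $\cU$ in this way: $\lay_\cU$ asks for a level of the test that omits a given random point, and $\rd_\cU$ asks for the least such level.

Weihrauch reducibility measures how hard these problems are. The main theorem of \name{Pauly}, \name{Fouch\'e} and \name{Davie} \cite[Section 3]{PFD} states that for Lebesgue measure on Cantor space
\begin{equation}\label{eq:pfd}
\lay_\cU \equivW \rd_\cU \equivW \CN \times d_\mlr .
\end{equation}
Here $\CN$ is closed choice on the natural numbers, and the factor $d_\mlr$ records that the input must include a random point. Their proof relies on the invariance of randomness under finite changes, which is a special property of the measure. It also controls the deficiency only from below, so the answer to $\CN$ has to be recovered with the help of the original input.

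We remove both restrictions. Let $(X,\mu)$ be a computable probability space and $\cU$ any universal test for it.
\begin{enumerate}
\item If $\mu$ has no atoms, then $\rd_\cU \equivsW \CN \times d_\mlr$ (Theorem \ref{thm:strong}). Thus the answer to $\CN$ can be read off the deficiency alone, and the strong degree of $\rd_\cU$ depends on neither the test nor the space.
\item The equivalences \eqref{eq:pfd}, with $\mu$-random points in place of $\mlr$, hold if and only if $\mu$ has no atoms or there is a computable sequence of atoms without isolated points (Theorem \ref{thm:main}). In the second case the equivalence for $\rd$ is strong for some test, but need not be strong for all (Theorem \ref{thm:atoms}).
\item For every $(X,\mu)$ and nested $\cU$, we determine the degree of $\lay_\cU$ up to an oracle. It is that of $\CN$ exactly when the random points do not form a $G_\delta$ set. The degrees that occur form a chain of order type $\ck+1$ (Theorem \ref{thm:rank}).
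\end{enumerate}
We also classify the problem of finding a rate of convergence in Birkhoff's theorem for effectively open sets, left open in \cite[Section 4.3]{PFD}. Following a suggestion in \cite[Section 4.4]{PFD}, we determine which layerwise computable Fourier series with random signs are Weihrauch-complete.

The degree of $\lay_\cU$ was first considered by \name{Brattka}, \name{Gherardi} and \name{H\"olzl} \cite{BGH}. Besides \cite{PFD}, the closest work is that of \name{H\"olzl} and \name{Shafer} \cite{HS}, also for Lebesgue measure. They independently proved $\lay_\cU \equivW \rd_\cU$, and showed that the \emph{strong} degree of $\lay_\cU$ is independent of $\cU$. To our knowledge, the corresponding statement for $\rd_\cU$ in (1) is new even for Lebesgue measure.

\section{Background}

We refer to \cite{BGP} for represented spaces and Weihrauch reducibility, and to \cite{HR} for randomness in metric spaces.

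\subsection{Weihrauch reducibility}

We write $F \vdash f$ if $F$ is a realizer of the multivalued function $f$, and $\cO(X)$ for the represented space of open subsets of $X$.

\begin{defi}
We write $f \leqW g$ if there are computable $H,K :\subseteq \Baire \to \Baire$ with $\bigl(p \mapsto K\langle p, GH(p)\rangle\bigr) \vdash f$ for all $G \vdash g$. We write $f \leqsW g$ if there are computable $H,K$ with $KGH \vdash f$ for all $G \vdash g$. We write $f \leqc g$ if $f \leqW g$ holds relative to some oracle, that is, with continuous $H$ and $K$.
\end{defi}

The problem $\CN$ asks for an element of a non-empty subset of $\N$, given an enumeration of its complement. The problem $\Bound$ asks for an upper bound of a finite subset of $\N$, given an enumeration of it. Let $Q \subseteq \Baire$ be the set of eventually constant sequences, and let $\limN : Q \to \N$ be the limit map. For $A \subseteq \Baire$, let $d_A : A \to \{1\}$ be the constant map.

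\begin{fact}[\cite{BGM,PFD}]\label{fact:cn}
$\CN \equivsW \limN$ and $\CN \equivW \Bound$.
\end{fact}

\subsection{Randomness}

A \emph{computable probability space} $(X,\mu)$ is a complete computable metric space $X$ with a Borel probability measure $\mu$ such that $\mu(W)$ is lower semicomputable from $W \in \cO(X)$. Throughout, $(X,\mu)$ denotes such a space.

A \emph{basic ball} is an open ball $B = B(z,r)$ whose centre belongs to the distinguished dense sequence and whose radius is a positive rational. We write $\overline{B}$ for $\{y \mid d(y,z) \leq r\}$, and note that $\mu(\overline{B})$ is upper semicomputable. A name of a point enumerates, with pauses allowed, all basic balls containing it. This is equivalent to the Cauchy representation. A set is \emph{crowded} if it is non-empty and has no isolated points. A sequence is crowded if its range is.

A \emph{test} is a computable sequence $\cU = (U_n)_{n\in\N}$ of open sets with $\mu(U_n) \leq 2^{-n}$. We write $U_{\leq n} = U_0 \cap \dots \cap U_n$. The set $\mlr_\mu$ of \emph{random} points consists of the points lying in the intersection of no test. A test is \emph{universal} if its intersection is $X \setminus \mlr_\mu$, and \emph{nested} if it is decreasing. It is \emph{optimal} if for every test $\cV$ there is $c$ with $V_{n+c} \subseteq U_n$ for all $n$. Nested optimal tests exist \cite{HR}.

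We write $d_\mu$ for $d_A$, where $A$ is the set of names of points of $\mlr_\mu$. For Lebesgue measure $\lambda$ on $\Cantor$ we write $\mlr$ for $\mlr_\lambda$. A problem $f : \mlr_\mu \mto Y$ is \emph{layerwise computable} if, for some test $\cV$, a solution for $x$ can be computed from $x$ and any $n$ with $x \notin V_n$.

The following is a consequence of the isomorphism theorems and the preservation of randomness under morphisms in \cite{HR}, together with the representation of computable measures on $\Cantor$ as images of $\lambda$ \cite{ZL}.

\begin{fact}\label{fact:hr}
There is a computable $G : \mlr \to X$ with $\lambda(G^{-1}(E)) = \mu(E)$ for all Borel sets $E$. If $\mu$ is atomless, there is also a computable map from $\mlr_\mu$ to $\mlr$.
\end{fact}

A subset of $\mlr$ is \emph{semidecidable} if it is the intersection of $\mlr$ with an effectively open set. We use two standard properties.
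\begin{itemize}
\item[(R1)] If $F_c \subseteq \mlr$ are uniformly semidecidable and $\lambda(F_c) \leq 2^{-c}$, then $\bigcap_c F_c = \emptyset$.
\item[(R2)] A semidecidable subset of $\mlr$ of measure $1$ is all of $\mlr$.
\end{itemize}
The first is the definition of randomness. For the second, the complements of sufficiently large clopen subsets of an effectively open set of measure $1$ form a test.

\begin{lem}\label{lem:sample}
There are uniformly computable maps $\xi_i : \mlr \to \mlr_\mu$ that are independent and have distribution $\mu$. For every $p \in \mlr$, the closure of $\{\xi_i(p) \mid i \in \N\}$ is $\supp\mu$.
\end{lem}
\begin{proof}
Split $p$ computably into infinitely many disjoint infinite subsequences, each of which is random, and apply $G$ to the $i$-th. The values are random by (R1), applied to the preimages of a universal test. Random points lie in $\supp\mu$, since a null basic ball gives a constant test. If $B$ is a basic ball with $\mu(B) > 0$, apply (R2) to $\{p \mid \exists i\ \xi_i(p) \in B\}$.
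\end{proof}

In particular, for atomless $\mu$ the factors $d_\mu$ and $d_\mlr$ are interchangeable, also in strong reductions. The next lemma is well known.

\begin{lem}\label{lem:atom}
The atoms of $\mu$ are exactly the computable points of $\mlr_\mu$.
\end{lem}
\begin{proof}
An atom $x$ lies in no null set, so it is random. Choose a rational $q$ with $q < \mu\{x\} < 2q$ and a basic ball $B \ni x$ with $\mu(B) < 2q$. A basic ball $B'$ contains $x$ iff $\mu(B \cap B') > q$, so $x$ is computable. If $x$ is computable and $\mu\{x\} = 0$, we can search for basic balls $B_n \ni x$ with $\mu(\overline{B}_n) < 2^{-n}$, so $x$ is not random.
\end{proof}

\begin{lem}\label{lem:perfect}
Let $P \subseteq X$ be closed and crowded, and suppose that the set of basic balls meeting $P$ is computably enumerable. Then $P \setminus \mlr_\mu$ is dense in $P$.
\end{lem}
\begin{proof}
Start with any basic ball $B_0$ meeting $P$. Given $B_n = B(z,r)$ meeting $P$, search for $B_{n+1} = B(z',r')$ meeting $P$ such that
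\[ d(z,z') + r' < r, \qquad r' < 2^{-n}, \qquad \mu(\overline{B}_{n+1}) < 2^{-n-1}. \]
The search succeeds: the infinite set $B_n \cap P$ contains a point of mass below $2^{-n-1}$, and any sufficiently small basic ball containing that point will do. By completeness, $\bigcap_n B_n$ consists of a point of $P$. It is not random, because $(B_n)_{n \in \N}$ is a test.
\end{proof}

The enumerability hypothesis holds for the support of a computable measure and for the closure of a computable sequence.

\section{The Weihrauch degree}\label{sec:degree}

\begin{defi}
For a universal test $\cU$, define $\lay_\cU : \mlr_\mu \mto \N$ by $n \in \lay_\cU(x)$ iff $x \notin U_n$, and let $\rd_\cU(x) = \min \lay_\cU(x)$. We write $\lay$ without subscript for the degree in \eqref{eq:pfd}.
\end{defi}

For optimal $\cU$, the problem $\lay_\cU$ is layerwise computable, and every layerwise computable problem on $(X,\mu)$ reduces to it. It is therefore \emph{Weihrauch-complete for layerwise computability} on $(X,\mu)$.

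\begin{obs}\label{obs:upper}
$\lay_\cU \leqsW \rd_\cU \leqsW \CN \times d_\mu$ and $\lay_\cU \leqsW \Bound \times d_\mu$.
\end{obs}
\begin{proof}
The first reduction is trivial. For the second, the least $n$ for which $x \in U_n$ has not yet been confirmed converges to $\rd_\cU(x)$. For the third, the sets $\bigcup_{m>n} U_m$ form a test. So $\{n \mid x \in U_n\}$ is finite for random $x$, and we can add $1$ to any bound for it.
\end{proof}

Our lower bounds use the following lemma. It abstracts the construction in \cite{PFD}, where the random sequence being written is altered each time the input changes.

\begin{lem}\label{lem:steer}
Suppose that we are given $(x_i)_{i\in\N}$ in $X$, $(E_n)_{n\in\N}$ in $\cO(\N)$, and $(n_s)_{s\in\N} \in Q$ with limit $n$. Suppose that $\{x_i \mid i \in E_n\}$ is dense in $\{x_i \mid i \in \N\}$ for this $n$. Then we can uniformly compute a name of a point $x_i$ with $i \in E_n$.
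\end{lem}
\begin{proof}
We maintain a current index, initially $0$. At stage $s$, call $j \leq s$ \emph{admissible} if $j$ appears among the first $s$ entries of the enumeration of $E_{n_s}$, and all balls written so far appear among the first $s$ entries of the name of $x_j$. If no index is admissible, write nothing. Otherwise keep the current index if it is admissible, and replace it by the least admissible one if it is not. Then write the balls among the first $s$ entries of the name of the current point.

The current point always lies in all balls written so far. Consider the stages after $n_s$ has reached its final value. While nothing is written, the intersection of the written balls is a fixed open set containing some $x_i$. It contains some $x_j$ with $j \in E_n$, so eventually an index is admissible. From then on the current index stays admissible, and we write a name of its point.
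\end{proof}

\begin{defi}
A \emph{Hurewicz sequence} is a sequence in $\mlr_\mu$ such that the non-random points are dense in its closure.
\end{defi}

The name refers to the theorem of Hurewicz used in Corollary \ref{cor:position}. The definition does not mention a test, but it can be expressed through any universal one.

\begin{obs}\label{obs:baire}
Let $\cU$ be universal. A sequence in $\mlr_\mu$ with range $S$ is a Hurewicz sequence iff $S \cap U_{\leq n}$ is dense in $S$ for all $n$. Every Hurewicz sequence is crowded.
\end{obs}
\begin{proof}
An open set has dense intersection with $S$ iff it has dense intersection with the closure of $S$. As $\bigcap_n U_{\leq n} = X \setminus \mlr_\mu$, the first claim follows from the Baire category theorem in that closure. An isolated point of $S$ would be a random isolated point of the closure.
\end{proof}

\begin{prop}\label{prop:criterion}
For $A \subseteq \Baire$ and any universal test $\cU$, the following are equivalent:
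\begin{enumerate}
\item A Hurewicz sequence can be computed uniformly from each $p \in A$.
\item $\Bound \times d_A \leqsW \lay_\cU$.
\item $\CN \times d_A \leqW \lay_\cU$.
\item $\CN \times d_A \leqW \rd_\cU$.
\end{enumerate}
\end{prop}
\begin{proof}\leavevmode
\begin{description}
\item[$1 \Rightarrow 2$] Compute a Hurewicz sequence $(x_i)$ from $p$, and let $E_n = \{i \mid x_i \in U_{\leq n}\}$. Let $n_s$ be the largest number seen in the input to $\Bound$ by stage $s$, or $0$ if there is none. By Observation \ref{obs:baire} and Lemma \ref{lem:steer}, we compute a random point of $U_{\leq n}$, where $n = \lim_s n_s$. Every solution of $\lay_\cU$ for it exceeds $n$.

\item[$2 \Rightarrow 3 \Rightarrow 4$] By Fact \ref{fact:cn} and Observation \ref{obs:upper}.

\item[$4 \Rightarrow 1$] Fix a reduction $\limN \times d_A \leqW \rd_\cU$, and let $p \in A$. From $a \in Q$ and $p$, the reduction computes a point $x_a \in \mlr_\mu$. It also provides a continuous partial function $k$ with $k(a, \rd_\cU(x_a)) = \limN a$ for all $a \in Q$. Since $Q$ can be listed computably, $(x_a)_{a \in Q}$ is a sequence computed uniformly from $p$.

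Let $W$ be an open set containing some $x_{a^0}$. Choose $a^1, a^2, \ldots \in Q$ recursively. Let $a^{j+1}$ have a larger limit than $a^j$, and let it share with $a^j$ a prefix long enough to preserve the finitely many conditions
\[ x_a \in W \qquad\text{and}\qquad k(a, \rd_\cU(x_{a^i})) = \limN a^i \quad (i \leq j) \]
on $a$. Each of them is secured by a finite computation. If $i<j$ and $\rd_\cU(x_{a^i}) = \rd_\cU(x_{a^j})$, evaluating $k$ at $a^j$ gives $\limN a^i = \limN a^j$, which is false. So $\rd_\cU$ is unbounded on the points $x_a$ in $W$, and Observation \ref{obs:baire} applies. \qedhere
\end{description}
\end{proof}

\begin{thm}\label{thm:main}
For any computable probability space $(X,\mu)$ and any universal test $\cU$, the following are equivalent:
\begin{enumerate}
\item $\mu$ is atomless, or there is a computable crowded sequence of atoms of $\mu$.
\item $\lay_\cU \equivsW \Bound \times d_\mu$.
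\item $\lay_\cU \equivW \CN \times d_\mu$.
\item $\rd_\cU \equivW \CN \times d_\mu$.
\end{enumerate}
\end{thm}
\begin{proof}
By Observation \ref{obs:upper} and Proposition \ref{prop:criterion}, each of (2)--(4) says that a Hurewicz sequence can be computed uniformly from any name of a random point.

If $\mu$ is atomless, then $\supp\mu$ is crowded. From a random point we compute $p \in \mlr$ by Fact \ref{fact:hr}. Then $(\xi_i(p))_{i\in\N}$ is a Hurewicz sequence by Lemmas \ref{lem:sample} and \ref{lem:perfect}.

If $\mu$ has an atom, then some random point is computable. So (2)--(4) say that there is a computable Hurewicz sequence. Such a sequence is crowded, and it consists of atoms by Lemma \ref{lem:atom}. Conversely, a computable crowded sequence of atoms is a Hurewicz sequence, by Lemma \ref{lem:perfect} applied to its closure.
\end{proof}

The same criterion locates $\lay_\cU$ and $\rd_\cU$ relative to $\lay$ and $\CN$ for every measure.

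\begin{cor}\label{cor:position}
Let $\cU$ be universal, and let $f$ be $\lay_\cU$ or $\rd_\cU$.
\begin{enumerate}
\item $f \leqW \lay$ iff $f \equivW \lay$ iff $\mu$ is atomless.
\item $\lay \leqW f$ iff $\mlr_\nu \subseteq \mlr_\mu$ for some computable probability measure $\nu$ on $X$ with crowded support.
\item $f \equivc \CN$ iff a Hurewicz sequence exists iff $\mlr_\mu$ is not a $G_\delta$ set.
\end{enumerate}
\end{cor}
\begin{proof}\leavevmode
\begin{enumerate}
\item For atomless $\mu$, use Theorem \ref{thm:main}. Otherwise $f$ has a computable instance, whereas $\lay$ has none.

\item Given $\nu$, apply Lemma \ref{lem:sample} to $\nu$. By Lemma \ref{lem:perfect} this computes a Hurewicz sequence for $\mu$ from each $p \in \mlr$, and Proposition \ref{prop:criterion} applies.

Conversely, suppose that Hurewicz sequences $(x_i(p))_{i \in \N}$ are computed from $p \in \mlr$. Then $\nu(E) = \sum_i 2^{-i-1}\lambda(x_i^{-1}(E))$ defines a computable probability measure. Non-empty open subsets of $\mlr$ have positive measure, so $\supp\nu$ is the closure of the set of all $x_i(p)$. This set is a union of crowded sets, so $\supp\nu$ is crowded.

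The inclusion follows by the standard ``no randomness from nothing'' argument. Let $K_n$ be the complement of the $n$-th level of a universal $\lambda$-test. The images $x_i(K_n)$ are uniformly effectively compact, so the sets $W_n = X \setminus \bigcup_{i \leq n} x_i(K_{n+1})$ are uniformly effectively open. Moreover $\nu(W_n) \leq 2^{-n-1} + 2^{-n-1}$. Hence every $\nu$-random point has the form $x_i(p)$ with $p \in \mlr$, and so is $\mu$-random.

\item The first equivalence follows from Observation \ref{obs:upper} and Proposition \ref{prop:criterion}, applied to singletons $A$. If $\mlr_\mu$ is $G_\delta$, the closure of a Hurewicz sequence would have two disjoint dense $G_\delta$ subsets, which is impossible. If the $F_\sigma$ set $\mlr_\mu$ is not $G_\delta$, Hurewicz's theorem \cite[Theorem 21.18]{Kechris} provides a copy $P \subseteq X$ of Cantor space in which $P \cap \mlr_\mu$ is countable and dense. Any enumeration of $P \cap \mlr_\mu$ is a Hurewicz sequence. \qedhere
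\end{enumerate}
\end{proof}

\begin{exa}
Outside the scope of Theorem \ref{thm:main}, the two degrees can differ, and both can depend on the test. Let $X = \{0\} \cup \{2^{-m} \mid m \in \N\}$, with $\mu\{0\} = \frac12$ and $\mu\{2^{-m}\} = 2^{-m-2}$. Every test is universal. For the empty test, both problems are computable. If $U_0 = X \setminus \{0\}$ and all other levels are empty, then $\lay_\cU$ is computable and $\rd_\cU$ is discontinuous. If $U_n = \{2^{-m} \mid m \geq n\}$, then $\lay_\cU$ has no continuous realizer.
\end{exa}

\section{The strong Weihrauch degree}\label{sec:strong}

Any two instances of $\lay_\cU$ have a common solution, so $\CN \times d_\mu \leqsW \lay_\cU$ never holds. A strong reduction to $\rd_\cU$ requires control of the deficiency from above as well as from below. We cannot aim at individual values, because a universal test may skip long stretches of them. Instead, we assign answers to long intervals of values. The intervals grow so fast that a random input overshoots its target only finitely often.

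\begin{prop}\label{prop:coding}
Let $t : \mlr_\mu \to \mathbb{R}$ satisfy the following conditions.
\begin{enumerate}
\item There are a test $\cV$ and uniformly effectively open sets $O_{n,b}$, for $n,b \in \N$, such that for $x \in \mlr_\mu \setminus V_n$ we have $t(x) > b$ iff $x \in O_{n,b}$.
\item From $n$ one can compute $b$ with $\mu\{t > b\} \leq 2^{-n}$.
\item $\mu(B \cap \{t > b\}) > 0$ for all $b$ and all basic balls $B$ with $\mu(B) > 0$.
\end{enumerate}
Then $\CN \times d_\mlr \leqsW t$.
\end{prop}
\begin{proof}
By Fact \ref{fact:cn}, it suffices to reduce $\limN \times d_\mlr$.

\emph{The intervals.} Fix a computable list $(B_k, m_k)_{k\in\N}$ of the pairs consisting of a basic ball of positive measure and a natural number, in which each pair occurs infinitely often. By (1),
\[ \mu(B \cap \{t > b\}) = \sup_n \bigl( \mu(B \cap O_{n,b}) - 2^{-n} \bigr). \]
So by (3) we can compute a positive lower bound for this number whenever $\mu(B) > 0$. Put $b_0 = 0$. Given $b_k$, first compute $N_k \geq 1$, and then use (2) to compute an integer $b_{k+1} > b_k + 1$, such that
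\begin{align}
\bigl(1 - \mu(B_k \cap \{t > b_k + 1\})\bigr)^{N_k} &\leq 2^{-k}, \label{eq:hit}\\
N_k \cdot \mu\{t > b_{k+1}\} &\leq 2^{-k-2}. \label{eq:over}
\end{align}
The intervals $I_k = (b_k + 1, b_{k+1}]$ are separated by gaps of length $1$. Hence the partial function $\psi$ on $\mathbb{R}$ with value $m_k$ on $I_k$ is computable. It will be the outer part of the reduction.

\emph{Overshooting.} Let $\xi_i$ be as in Lemma \ref{lem:sample}. Let $F_c$ be the set of $p \in \mlr$ such that
\[ \exists i\ \ \xi_i(p) \in V_{i+c+2} \qquad\text{or}\qquad \exists k \geq c\ \exists i < N_k\ \ \xi_i(p) \in O_{i+c+2,\, b_{k+1}}. \]
These sets are uniformly semidecidable. The first alternative has probability at most $2^{-c-1}$. If it fails, the second implies $t(\xi_i(p)) > b_{k+1}$ for some $k \geq c$ and $i < N_k$. By \eqref{eq:over}, this has probability at most $2^{-c-1}$. So $\lambda(F_c) \leq 2^{-c}$, and by (R1) each $p \in \mlr$ lies outside some $F_c$.

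\emph{The targets.} From $p$ we can enumerate the sets
\[ E_{c,m}(p) = \{ i \mid \exists k \geq c\ \ ( m_k = m,\ i < N_k,\ \xi_i(p) \in O_{i+c+2,\, b_k+1} ) \}. \]
We claim that for $p \in \mlr \setminus F_c$ and all $m$:
\begin{itemize}
\item[(a)] $\psi(t(\xi_i(p))) = m$ for every $i \in E_{c,m}(p)$;
\item[(b)] $\{\xi_i(p) \mid i \in E_{c,m}(p)\}$ is dense in $\supp\mu$.
\end{itemize}
For (a), let $k$ witness $i \in E_{c,m}(p)$. Since $p \notin F_c$, the point $\xi_i(p)$ lies in neither $V_{i+c+2}$ nor $O_{i+c+2,\,b_{k+1}}$. So (1) gives $t(\xi_i(p)) \in I_k$.

For (b), fix $c$, $m$ and a basic ball $B$ of positive measure. The set
\[ S = F_c \cup \{ p \in \mlr \mid \exists i \in E_{c,m}(p)\ \ \xi_i(p) \in B \} \]
is semidecidable. Take any $k \geq c$ with $(B_k,m_k) = (B,m)$. If $p \in \mlr \setminus S$, then by (1) none of the points $\xi_i(p)$ with $i < N_k$ lies in $B \cap \{t > b_k + 1\}$. Independence and \eqref{eq:hit} give $\lambda(\mlr \setminus S) \leq 2^{-k}$. There are infinitely many such $k$, so $S = \mlr$ by (R2). This proves (b).

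\emph{The reduction.} We are given $p \in \mlr$ and $a \in Q$ with limit $m$. Let $c_s$ be the least $c$ for which $p \in F_c$ has not been confirmed by stage $s$ of a dovetailed search. Then $c_s$ converges to the least $c$ with $p \notin F_c$. Apply Lemma \ref{lem:steer} to the points $\xi_i(p)$, the sets $E_{c',m'}(p)$ indexed by $\langle c',m'\rangle$, and $n_s = \langle c_s, a(s)\rangle$. Its hypothesis holds by (b). We obtain a name of a random point $x$, and $\psi(t(x)) = m$ by (a).
\end{proof}

\begin{thm}\label{thm:strong}
If $\mu$ is atomless, then for every universal test $\cU$
\[ \rd_\cU \equivsW \CN \times d_\mlr \qquad\text{and}\qquad \lay_\cU \equivsW \Bound \times d_\mlr. \]
\end{thm}
\begin{proof}
By Observation \ref{obs:upper} and Theorem \ref{thm:main}, only $\CN \times d_\mlr \leqsW \rd_\cU$ remains. We apply Proposition \ref{prop:coding} to $t = \rd_\cU$. For random $x$ we have $t(x) > b$ iff $x \in U_{\leq b}$, which gives (1) and (2). If $\mu(B) > 0$, then Lemma \ref{lem:perfect} provides a non-random point in $B \cap \supp\mu$. So the open set $B \cap U_{\leq b}$ meets $\supp\mu$, which gives (3).
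\end{proof}

\begin{cor}
If $\cU$ and $\cV$ are universal tests on any two atomless computable probability spaces, then $\rd_\cU \equivsW \rd_\cV$.
\end{cor}

We turn to the other measures covered by Theorem \ref{thm:main}. For these, the deficiencies of atoms can be prescribed.

\begin{lem}\label{lem:prescribe}
Let $(q_j)_{j\in\N}$ be an injective computable sequence of atoms. Let $\ell : \N \to \N$ be lower semicomputable, with $\ell(j) \geq j$ and $\mu\{q_j\} \leq 2^{-j-\ell(j)-2}$. Then there is a universal test $\cU$ with $\rd_\cU(q_j) = \ell(j)$ for all $j$.
\end{lem}
\begin{proof}
Let $\cV$ be a universal test. When we learn that $\ell(j) > n$, we search for a basic ball $Z_{n,j} \ni q_j$ with $\mu(\overline{Z}_{n,j}) < 2^{-j-n-2}$. One exists by the bound on $\mu\{q_j\}$. Put
\[ U_n = \Bigl( V_{n+1} \cup \bigcup_{\ell(j) > n} Z_{n,j} \Bigr) \setminus \{ q_j \mid \ell(j) \leq n \}. \]
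A point $x$ avoids the removed set iff for every $j \leq n$ we have $x \neq q_j$ or $\ell(j) > n$. So the $U_n$ are uniformly effectively open, and $\mu(U_n) \leq 2^{-n}$. Only random points were removed, so $\cU$ is universal. Finally, $q_j \in U_n$ iff $n < \ell(j)$.
\end{proof}

\begin{thm}\label{thm:atoms}\leavevmode
\begin{enumerate}
\item The conditions of Theorem \ref{thm:main} hold iff $\rd_\cU \equivsW \CN \times d_\mu$ for some universal test $\cU$.
\item There is a computable measure $\mu$ on $\Cantor$ satisfying these conditions, with a universal test $\cU$ such that $\rd_\cU \not\equivsW \CN \times d_\mu$.
\end{enumerate}
\end{thm}
\begin{proof}\leavevmode
\begin{enumerate}
\item By Theorems \ref{thm:main} and \ref{thm:strong}, we only need to construct $\cU$ from a computable crowded sequence of atoms. Let $S$ be its range. Let $(B_j,m_j)_{j\in\N}$ list all pairs consisting of a basic ball meeting $S$ and a natural number. Search for $q_j \in S \cap B_j$, distinct from $q_0,\dots,q_{j-1}$, with $\mu\{q_j\} < 2^{-2j-2}$. These conditions are semidecidable, and they can be met because $S \cap B_j$ is infinite.

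Lemma \ref{lem:prescribe} gives $\cU$ with $\rd_\cU(q_j) = j$. Given $a \in Q$, apply Lemma \ref{lem:steer} to $(q_j)$, the sets $E_m = \{j \mid m_j = m\}$ and $a$. This computes some $q_j$ with $m_j = \limN a$. Hence $\limN \leqsW \rd_\cU$.

\item Let $C = \{c_0 < c_1 < \cdots\}$ be the complement of a maximal set \cite{Friedberg}. Thus $C$ is infinite and co-c.e., and for each c.e.\ set $R$, one of $C \cap R$ and $C \setminus R$ is finite. Let $c_{j,s}$ be a computable approximation to $c_j$ that is non-decreasing in $s$. Let $(q_j)$ be an injective computable list of the eventually zero binary sequences.

Let $\mu_j$ be the probability measure that gives mass $2^{-c_{j,s}-1}$ to the cylinder of the prefix of $q_j$ of length $s \geq 1$, and is a multiple of $\lambda$ on each cylinder branching off $q_j$. These measures are uniformly computable, so $\mu = \sum_j 2^{-j-1}\mu_j$ is computable. Its atoms are exactly the $q_j$, which form a crowded sequence, and $\mu\{q_j\} = 2^{-j-c_j-2}$. Lemma \ref{lem:prescribe} gives a universal test $\cU$ with $\rd_\cU(q_j) = c_j$.

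Suppose that $\CN \times d_\mu \leqsW \rd_\cU$. Since $d_\mu$ has a computable instance, there are a computable map $a \mapsto x_a$ from $Q$ to $\mlr_\mu$ and a partial computable $\psi :\subseteq \N \to \N$ with $\psi(\rd_\cU(x_a)) = \limN a$. Each $x_a$ is computable, so it is some $q_j$ by Lemma \ref{lem:atom}. One of the disjoint c.e.\ sets $\psi^{-1}(0)$ and $\psi^{-1}(1)$ has finite intersection with $C$; by symmetry, assume it is the first. Then $F = \{q_j \mid \psi(c_j) = 0\}$ is finite. It contains $x_a$ for all $a = 1^s0^{\N}$, so by continuity it contains $x_a$ for $a = 1^{\N}$. The reduction therefore answers $0$ on $1^{\N}$, a contradiction. \qedhere
\end{enumerate}
\end{proof}

For the measure in (2), the ordinary degree of $\rd_\cU$ is thus independent of the test, while the strong degree is not. We leave open which measures with atoms admit the strong equivalence for every universal test.

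\section{Examples}

\subsection{Random Fourier series}

Proposition \ref{prop:coding} gives a general criterion for completeness.

\begin{cor}\label{cor:unbounded}
Let $\mu$ be atomless, let $Y$ be a computable Banach space, and let $f : \mlr_\mu \to Y$ be layerwise computable. Suppose that $\|f\|$ is essentially unbounded on every basic ball of positive measure. Then $f \equivW \lay$, and moreover $\CN \times d_\mlr \leqsW f$.
\end{cor}
\begin{proof}
The upper bound follows from Theorem \ref{thm:main} for an optimal test. For the lower bound, apply Proposition \ref{prop:coding} to $t = \|f\|$. Layerwise computability gives (1), and (3) is assumed. It also gives the analogue of (1) for the condition $t(x) < b$. As in the proof of the proposition, $\mu\{t < b\}$ is then lower semicomputable. It tends to $1$, which gives (2).
\end{proof}

This covers the complex oscillations and the random harmonic series of \cite{PFD}. Fourier series with algorithmically random signs were studied by \name{Potgieter} \cite{Potgieter}. Given computable sequences of reals $(a_n)$ and $(\varphi_n)$, consider
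\[ f(p)(\theta) = \sum_{n \geq 1} (-1)^{p(n)} a_n \cos(n\theta + \varphi_n). \]

\begin{thm}
Suppose that the series converges uniformly for all $p \in \mlr$, and that $f : \mlr \to \mathcal{C}([0,2\pi],\mathbb{R})$ is layerwise computable. Then $f \equivW \lay$ iff $\sum_n |a_n| = \infty$.
\end{thm}
\begin{proof}
If $\sum_n |a_n| < \infty$, then $f$ is continuous, whereas $\CN \times d_\mlr$ has no continuous realizer.

Otherwise fix $b$ and a prefix $w$ with $|w| \geq 1$. The mean of $|\cos(n\theta + \varphi_n)|$ over $[0,2\pi]$ is $2/\pi$. So there are $M$ and $\theta$ with
\[ \sum_{|w| \leq n < M} |a_n \cos(n\theta + \varphi_n)| > b + \sum_{1 \leq n < |w|} |a_n|. \]
Extend $w$ to a word $v$ of length $M$ that makes the terms with $|w| \leq n < M$ non-negative at $\theta$. Conditioned on $v$, the tail of the series at $\theta$ has a symmetric distribution. Hence $\|f(p)\| > b$ with conditional probability at least $\frac12$, and Corollary \ref{cor:unbounded} applies.
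\end{proof}

\subsection{Birkhoff's theorem}

Let $T : \mlr_\mu \to \mlr_\mu$ be computable, measure-preserving and ergodic. Write $M_n g(x) = \frac{1}{n+1}\sum_{i \leq n} g(T^i x)$. \name{Bienvenu}, \name{Day}, \name{Hoyrup}, \name{Mezhirov} and \name{Shen} \cite[Sections 3.2 and 3.3]{BDHMS} showed that $M_n g(x) \to \int g \, d\mu$ for every random $x$ and every lower semicomputable $g \geq 0$; see also \cite{FGMN}.

Let $\Birk_T$ take as input $x \in \mlr_\mu$, an effectively open $A \in \cO(X)$ and $k \in \N$. Its solutions are those $N$ for which
\[ \forall n \geq N \quad |M_n \chi_A(x) - \mu(A)| < 2^{-k}. \]
Effectively closed sets give the same problem, by complementation. As noted in \cite[Section 4.3]{PFD}, these rates need not be layerwise computable, and upper bounds for their degree were left open there. The degree is nevertheless the complete one.

\begin{thm}
If $\mu$ is atomless, then $\Birk_T \equivW \lay$ for every such $T$. This remains true if we fix $k = 1$ and $A = U_1$ for a universal test $\cU$.
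\end{thm}
\begin{proof}\leavevmode
\begin{description}
\item[$\Birk_T \leqW \lay$] By Fact \ref{fact:hr} and \eqref{eq:pfd}, it suffices to reduce to $\CN$. Let $g_s(y)$ be the maximum of $0$ and the numbers $\min\{1, s(r - d(y,z))\}$, where $B(z,r)$ ranges over the balls enumerated into $A$ by stage $s$. Each $g_s$ is computable, and $g_s$ increases to $\chi_A$. From the input we can compute the integrals $J_s = \int g_s \, d\mu$.

Let $\varepsilon = 2^{-k-2}$, and consider the pairs $\langle s,N\rangle$ such that
\[ \mu(A) \leq J_s + \varepsilon \quad\text{and}\quad \forall n \geq N\ \bigl( M_n g_s(x) \geq J_s - \varepsilon \ \wedge\ M_n\chi_A(x) \leq J_s + 2\varepsilon \bigr). \]
Failure of this condition is semidecidable, since $\mu(A)$ and $M_n\chi_A(x)$ are lower semicomputable. Some pair satisfies it, because $J_s \to \mu(A)$ and both sequences of averages converge. So $\CN$ finds such a pair. For $n \geq N$ we then have
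\[ \mu(A) - 2\varepsilon \leq M_n g_s(x) \leq M_n\chi_A(x) \leq \mu(A) + 2\varepsilon. \]

\item[$\lay \leqW \Birk_T$] We first show that each $T^{-i}(U_1)$ is dense in $\mlr_\mu$. Let $B$ be a basic ball of positive measure, and put $\nu(E) = \mu(B \cap T^{-i}(E))$. As $0 \neq \nu \leq \mu$, the support of $\nu$ is crowded. The basic balls of positive $\nu$-measure can be enumerated. By Lemma \ref{lem:perfect}, $U_1$ meets $\supp\nu$, so $\nu(U_1) > 0$, as required.

Thus $W_n = \bigcap_{i \leq n} T^{-i}(U_1)$ is open and dense in $\mlr_\mu$. Given an instance of $\Bound \times d_\mlr$ with random part $p$, apply Lemma \ref{lem:steer} to the points $\xi_i(p)$, the sets $E_n = \{i \mid \xi_i(p) \in W_n\}$ and the running maximum of the input to $\Bound$. We obtain a point $x \in W_n$, where $n$ bounds that input. Now $M_n\chi_{U_1}(x) = 1$ and $\mu(U_1) \leq \frac12$. So every $N \in \Birk_T(x,U_1,1)$ exceeds $n$. \qedhere
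\end{description}
\end{proof}

\section{The remaining measures}\label{sec:rank}

Up to an oracle, the complete degree can be determined for every measure. In this section $\cU$ is a nested universal test, so the solutions of $\lay_\cU$ are the upper bounds for $\rd_\cU$.

For a countable ordinal $\alpha \geq 1$, coded by natural numbers, let $\Lim{\alpha}$ map a non-increasing sequence in $\alpha$ to its final value. This problem expresses computation with ordinal mind change bounds, as studied by \name{de Brecht} \cite{deBrecht}. The notation is that of \name{Rauzy}, who records that these problems increase strictly with $\alpha$ under $\leqc$ \cite[Lemma 4.11]{Rauzy}. They all lie below $\limN$, and hence strictly below it. The following rank is modelled on \name{Hertling}'s level of discontinuity \cite{Hertling}; for ranks of multivalued functions, see also \cite{Mourad}.

\begin{defi}
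Let $D_0 = \mlr_\mu$. Let $D_{\beta+1}$ consist of those $x \in D_\beta$ such that $\rd_\cU$ is unbounded on $W \cap D_\beta$ for every neighbourhood $W$ of $x$. Take intersections at limit stages. Let $\rho$ be the least ordinal with $D_\rho = \emptyset$, and put $\rho = \infty$ if there is none.
\end{defi}

The sets $D_\beta$ are closed in $\mlr_\mu$, so they stabilize at a countable stage. All nested optimal tests give the same $\rho$, as their deficiencies differ by a bounded amount.

\begin{thm}\label{thm:rank}\leavevmode
\begin{enumerate}
\item If $\mlr_\mu$ is not $G_\delta$, then $\rho = \infty$ and $\lay_\cU \equivc \CN$.
\item If $\mlr_\mu$ is $G_\delta$, then $1 \leq \rho < \ck$ and $\lay_\cU \equivc \Lim{\rho}$.
\item Every $\alpha$ with $1 \leq \alpha < \ck$ is the value of $\rho$ for a nested optimal test on some computable probability space.
\end{enumerate}
\end{thm}
\begin{proof}
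By Observation \ref{obs:baire} and induction, a Hurewicz sequence lies in every $D_\beta$. Conversely, if $D_\beta = D_{\beta+1} \neq \emptyset$, then a dense sequence in $D_\beta$ is a Hurewicz sequence by the same observation. So Corollary \ref{cor:position}(3) gives (1), and shows that $\rho$ is a countable ordinal in case (2). We prove the remaining claims in turn.
\begin{description}
\item[$\lay_\cU \leqc \Lim{\rho}$] Let the oracle list all triples $(B,\beta,n)$ such that $B$ is a basic ball, $\beta < \rho$, and $\rd_\cU \leq n$ on $B \cap D_\beta$. Given a random $x$, let $\gamma$ be the ordinal with $x \in D_\gamma \setminus D_{\gamma+1}$. Then $\gamma$ is the least ordinal occurring in a triple whose ball contains $x$. We find it by applying $\Lim{\rho}$ to the running minimum of these ordinals. We then search for a triple $(B,\gamma,n)$ with $x \in B$, and return $n$.

\item[$\Lim{\rho} \leqc \lay_\cU$] Let the oracle provide a dense sequence $(x^\beta_i)_{i \in \N}$ in $D_\beta$ for each $\beta < \rho$. By the definition of $D_{\gamma+1}$, for all $i$ and $n$,
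\begin{equation}\label{eq:family}
\gamma < \beta \quad\Longrightarrow\quad x^\beta_i \text{ lies in the closure of } \{x^\gamma_j \mid j \in \N\} \cap U_n .
\end{equation}
Given $(\beta_s)_{s\in\N}$, start writing a name of $x^{\beta_0}_0$. Whenever $\beta_s < \beta_{s-1}$, use \eqref{eq:family} to switch to a point $x^{\beta_s}_j \in U_s$ lying in all balls written so far. There are finitely many switches. Any solution $n$ of $\lay_\cU$ for the final point exceeds the stage of the last switch, if there was one. So $\beta_n$ is the final value.

\item[$\rho < \ck$] Call a computable linear order $L$ \emph{realized} if there are random points $x^\beta_i$, for $\beta \in L$ and $i \in \N$, that satisfy \eqref{eq:family} with respect to $L$. These requirements are arithmetical in Cauchy names of the points, so the indices of realized orders form a $\Sigma^1_1$ set. If $\rho \geq \ck$, then every computable well-order is realized. The indices of computable well-orders do not form a $\Sigma^1_1$ set, so some ill-founded order is realized too. By \eqref{eq:family} and Observation \ref{obs:baire}, the points attached to an infinite descending chain form a Hurewicz sequence. This contradicts the assumption that $\mlr_\mu$ is $G_\delta$.

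\item[Every $\alpha$ occurs] For $\alpha = 1$, take a one-point space. For $\alpha \geq 2$, let $L$ be a computable well-order of type $\alpha$ on a decidable set of positive integers. Let $X \subseteq \Baire$ consist of the sequences whose first entry is non-zero and whose non-zero entries form a strictly decreasing sequence in $L$. Then $X$ is closed, and all its elements are eventually zero. It has an injective computable enumeration $(y_j)_{j\in\N}$, which we use as the distinguished dense sequence. Put $\mu\{y_j\} = 2^{-j-1}$, so that $\mlr_\mu = X$.

The sets $X \setminus \{y_0,\dots,y_{n-1}\}$ form a test. For optimal $\cU$, the function $\rd_\cU$ is therefore unbounded on every infinite set, and the $D_\beta$ are the Cantor--Bendixson derivatives of $X$. Identify $L$ with $\alpha$, and call the last non-zero entry of a point its \emph{height}. A point of height $\beta$ is a limit of points of height $\gamma$ for each $\gamma < \beta$, and all other points sufficiently close to it have height below $\beta$. By induction, $D_\beta$ consists of the points of height at least $\beta$. Hence $\rho = \alpha$. \qedhere
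\end{description}
\end{proof}

\end{document}
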